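# A short proof of exponential equilibration for the bursting gene expression equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cañizo, Carrillo and Pájaro proved that solutions of the Friedman–Cai–Xie equation for a self-regulated gene converge exponentially in $L^2(P_\infty^{-1})$, with prefactor one. We give a short, self-contained proof. The key entropy–entropy production inequality follows from one use of $(s+t)^2\le 2s^2+2t^2$ and one use of Jensen's inequality. The proof allows any measurable feedback function with values in $[\varepsilon,1]$. It gives a closed-form rate that depends neither on the burst size nor on the shape of the feedback.

## 1. The theorem

Fix $a,b>0$, $0<\varepsilon\le1$ and a measurable function $c:(0,\infty)\to[\varepsilon,1]$. Let $\omega(z)=b^{-1}e^{-z/b}\mathbf 1_{z>0}$. Integrals without limits are over $(0,\infty)$. The model of Friedman, Cai and Xie [5] is

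$$
\partial_tp-\partial_x(xp)=Lp,\qquad Lf(x)=a\int\omega(x-y)c(y)f(y)\,dy-ac(x)f(x).
$$

The dilations $T_tf(x)=e^tf(e^tx)$, $t\in\mathbb R$, form a strongly continuous group of positive isometries of $L^1$. As in [3], a *mild solution* is a function $p\in C([0,\infty);L^1)$ such that

$$
p(t)=T_tp_0+\int_0^tT_{t-s}Lp(s)\,ds. \tag{1}
$$

The equilibrium $P=P_\infty$ is

$$
P(x)=\frac Zx\,e^{-x/b}\,W(x),\qquad W(x)=\exp\int_1^x\frac{ac(y)}y\,dy. \tag{2}
$$

We have $W(x)\le x^{a\varepsilon}$ for $x\le1$ and $W(x)\le x^a$ for $x\ge1$. Hence $W(0+)=0$ and $P$ is integrable. We choose $Z$ so that $\int P=1$, and write $\|f\|^2=\int f^2/P$.

**Theorem.** *Let $p_0$ be a probability density with $\|p_0\|<\infty$, and let $p$ be the mild solution with datum $p_0$. Then for all $t\ge0$,*

$$
\|p(t)-P\|\le e^{-\lambda t}\,\|p_0-P\|,\qquad 
\lambda=\frac{a\varepsilon}{4a\varepsilon+2(2a+1)e^{2a+1}}.
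$$

For the Hill function $c(x)=(K^H+\varepsilon x^H)/(K^H+x^H)$, with $K>0$ and $H\in\mathbb Z\setminus\{0\}$, formula (2) gives

$$
P(x)\propto(x^H+K^H)^{a(\varepsilon-1)/H}\,x^{a-1}e^{-x/b}.
$$

The theorem therefore contains the main result of Cañizo, Carrillo and Pájaro [3, Theorem 1.1], with the same data, solutions, norm and prefactor, and for all parameter values.

### Previous work

The proof in [3] is the only proof of that result known to me. It combines the relative entropy identity, in the spirit of Michel, Mischler and Perthame [8], with a nonlocal Poincaré inequality. Cáceres, Cañizo and Mischler [2] had used this strategy for fragmentation equations.

The difficulty lies in the Poincaré inequality. Its proof in [3, Section 3] has five steps:

1. Write the variance as a double integral.
2. Cut the half-line into intervals and bound $P$ above and below on each.
3. Join distant intervals by chains of intermediate variables.
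4. Sum over the chains, using auxiliary weights controlled by the Stolz–Cesàro theorem.
5. Treat a neighbourhood of the origin separately.

Convergence is also known in other metrics. Mackey, Tyran-Kamińska and Yvinec [7] obtained $L^1$ convergence for general bursting models. Gaillard and Herbach [6] obtained explicit exponential Wasserstein bounds for networks with Lipschitz rates. These results do not give the estimate above.

For nonlocal Poincaré inequalities, Wang [9] gives a short argument by pointwise comparison of kernels. Here that comparison would require $e^{x/b}P(x)$ to be bounded, which already fails for $c\equiv1$ unless $a=1$.

### What is new

The new ingredient is the proof of Lemma 1, which replaces all five steps. At equilibrium, bursts leave a point $x$ with intensity at most $aP(x)$ and arrive there with intensity exactly $(x/b)P(x)$. This imbalance controls all large $x$ at once. The remaining bounded interval, including the origin, is controlled by a single burst. The closed-form uniform rate and the extension to measurable $c$ are by-products.

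The general plan of combining a tail estimate with a local estimate is familiar from Lyapunov-function proofs of Poincaré inequalities [1, 4]. Formula (2) and the flux balance behind (3) are known; see [5, 7]. The entropy identity in Lemma 2 is also known [3, 8], and we prove it directly for mild solutions.

Sections 2 and 3 form the complete proof and use no result from the references. Section 4 contains two complements that the proof does not need.

## 2. The Poincaré inequality

Let $J(x,y)=a\,\omega(x-y)c(y)P(y)$, the equilibrium intensity of bursts from $y$ to $x$. By (2), $ac(y)P(y)=Ze^{-y/b}W'(y)$ almost everywhere. The marginals of $J$ are therefore

$$
\int J(x,y)\,dx=ac(y)P(y),\qquad 
\int J(x,y)\,dy=\frac Zb\,e^{-x/b}\int_0^xW'=\frac xb\,P(x). \tag{3}
$$

In particular, $J$ is integrable. For bounded measurable $u$, put

$$
\operatorname{Var}(u)=\int u^2P-\Big(\int uP\Big)^2,\qquad 
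D(u)=\iint\big(u(x)-u(y)\big)^2J(x,y)\,dx\,dy.
$$

**Lemma 1.** *Let $N=2a+1$. For every bounded measurable $u$,*

$$
\operatorname{Var}(u)\le\Big(2+\frac{Ne^N}{a\varepsilon}\Big)D(u)=\frac{D(u)}{2\lambda}.
$$

*Proof.* Let $R=Nb$. Adding a constant to $u$ changes neither side, so we may assume $\int u(x)\,\omega(x-R)\,dx=0$. It suffices to bound $\int u^2P$.

Integrate $u(x)^2\le2u(y)^2+2(u(x)-u(y))^2$ against $J$. By (3) and $c\le1$,

$$
\int\frac xb\,u^2P\le2a\int u^2P+2D(u).
$$

Since $2a+1\le x/b+N\mathbf 1_{x<R}$, it follows that

$$
\int u^2P\le2D(u)+N\int_0^Ru^2P. \tag{4}
$$

If $0<y<R$, then $\omega(x-R)\le e^N\omega(x-y)$ for all $x$. By Jensen's inequality,

$$
u(y)^2=\Big(\int\big(u(x)-u(y)\big)\,\omega(x-R)\,dx\Big)^2
\le e^N\int\big(u(x)-u(y)\big)^2\omega(x-y)\,dx.
$$

Multiply by $P(y)$, integrate over $(0,R)$ and use $c\ge\varepsilon$. This gives

$$
\int_0^Ru^2P\le\frac{e^N}{a\varepsilon}\,D(u).
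$$

Inserting this in (4) proves the lemma. ∎

## 3. From the inequality to the theorem

**Mild solutions.** Applying $T_{-t}$ shows that (1) is equivalent to

$$
T_{-t}p(t)=p_0+\int_0^tT_{-s}Lp(s)\,ds. \tag{5}
$$

Equivalently, $g(t)=e^{at}T_{-t}p(t)$ solves $g'=T_{-t}(L+a)T_t\,g$ in $L^1$, with $g(0)=p_0$. The operators $T_{-t}(L+a)T_t$ are uniformly bounded and strongly continuous in $t$. They are positive because $c\le1$. Picard iteration therefore gives a unique solution, which is linear in $p_0$ and nonnegative when $p_0\ge0$. Mass is conserved, by (5) and $\int Lf=0$.

By (2) and (3), $(xP)'=acP-xP/b=-LP$ almost everywhere. This says that $\partial_tT_{-t}P=T_{-t}LP$, so $P$ is a stationary mild solution. By positivity and linearity, $0\le p_0\le MP$ implies $0\le p(t)\le MP$ for all $t\ge0$.

**Lemma 2.** *If $0\le p_0\le MP$ for a constant $M$, and $u=p/P$, then*

$$
\|p(t)\|^2=\|p_0\|^2-\int_0^tD(u(s))\,ds.
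$$

*Proof.* Let $q=T_{-t}p$ and $Q=T_{-t}P$, with the representatives given by (5). For almost every $x$, both are locally absolutely continuous in $t$. Also $Q\ge e^{-at}P>0$, because $(L+a)P\ge0$. The ordinary chain rule gives, almost everywhere,

$$
\partial_t\frac{q^2}{Q}=2\frac qQ\,\partial_tq-\frac{q^2}{Q^2}\,\partial_tQ
=T_{-t}\big(2u\,L(uP)-u^2LP\big).
$$

Since $u$ is bounded, the right side is integrable in $(t,x)$ over bounded time intervals. Moreover, $q^2/Q=T_{-t}(p^2/P)$ and $T_{-t}$ preserves integrals. Hence

$$
\|p(t)\|^2-\|p_0\|^2=\int_0^t\!\int\big(2u\,L(uP)-u^2LP\big)\,dx\,ds.
$$

For bounded $\varphi,\psi$, Fubini's theorem gives $\int\varphi\,L(\psi P)=\iint(\varphi(x)-\varphi(y))\,\psi(y)\,J$. The inner integral therefore equals

$$
\iint\Big(2\big(u(x)-u(y)\big)u(y)-u(x)^2+u(y)^2\Big)J=-D(u).\qquad∎
$$

**Proof of the theorem.** Let $p_n$ be the solution with datum $\min(p_0,nP)$, and let $m_n$ be its mass. By Lemmas 1 and 2, the function

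$$
V(t)=\|p_n(t)\|^2-m_n^2=\operatorname{Var}\big(p_n(t)/P\big)
$$

is absolutely continuous and satisfies $V'\le-2\lambda V$ almost everywhere. Thus

$$
\|p_n(t)\|^2-m_n^2\le e^{-2\lambda t}\big(\|p_n(0)\|^2-m_n^2\big).
$$

By positivity, $p_n(t)$ increases with $n$ and is at most $p(t)$. By conservation of mass, $\int(p(t)-p_n(t))=1-m_n\to0$. So $p_n(t)\uparrow p(t)$ almost everywhere, and monotone convergence gives

$$
\|p(t)\|^2-1\le e^{-2\lambda t}\big(\|p_0\|^2-1\big).
$$

Finally, $\|f\|^2-1=\|f-P\|^2$ for every probability density $f$. ∎

## 4. Complements

### 4.1 The form of the rate

Our rate contains the factor $a\varepsilon$ and a factor exponentially small in $a$. Both are unavoidable in a bound depending only on $a$ and $\varepsilon$, even for Hill functions.

Let $\lambda_*$ be the best rate in the theorem for given $a,b,c$. Fix $z>0$, and put $m=\int_0^zP$ and $p_0=P\mathbf 1_{(0,z)}/m$. By (3),

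$$
D(\mathbf 1_{(0,z)})=b\int J(z,y)\,dy=zP(z).
$$

In Lemma 2, $D(u(t))$ is continuous in $t$ by dominated convergence. Differentiating the squared decay estimate at $t=0$ therefore gives

$$
2\lambda_*\le\frac{zP(z)}{m(1-m)}=\frac{zP(z)}{\int_0^zP}+\frac{zP(z)}{\int_z^\infty P}. \tag{6}
$$

*The factor $a\varepsilon$.* For a Hill function with $H<0$ we have $c(0+)=\varepsilon$. Since $zP(z)=\int_0^z(ac-x/b)P$, letting $z\to0$ in (6) gives $\lambda_*\le a\varepsilon/2$. So for $H<0$ and $a\le1$, our rate is optimal up to an absolute constant.

*The exponential factor.* Take $H=-4$, $K=1/2$, $\varepsilon=1/10$ and $b=1/a$. Then $xP(x)\propto e^{a\Phi(x)}$, where $\Phi'(x)=c(x)/x-1$ does not depend on $a$. We have

$$
c(1/4)=\tfrac{13}{85}<\tfrac14,\qquad c(1/2)=\tfrac{11}{20}>\tfrac12.
$$

Hence the minimum of $\Phi$ on $[1/4,1/2]$ is attained at an interior point $z$ and at neither endpoint. For some $\delta>0$, we then have $\Phi\ge\Phi(z)+\delta$ on an interval on each side of $z$. By (6), $\lambda_*=O(e^{-\delta a})$ as $a\to\infty$. We do not claim that the coefficient $2$ in our exponent is optimal.

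### 4.2 Several genes

The paper [3] also contains a convergence result for networks, without a rate and conditional on the existence of a suitable equilibrium (Theorem 1.2 there). Its proof concludes with convergence in $L^1$, although the arXiv statement displays the unweighted $L^2$ norm.

The $L^2$ conclusion cannot hold for all integrable data. Take one gene with $a=b=1$ and $c\equiv1$. Then $P=e^{-x}\in L^2$, while $p(t)\ge e^{-t}T_tp_0$ never belongs to $L^2$ if $p_0\notin L^2$. The $L^1$ statement follows quickly from Lemma 2, as we now show.

On $\Omega=(0,\infty)^d$ consider $\partial_tp-\sum_i\partial_{x_i}(\gamma_i(x)x_ip)=Lp$, where

$$
Lf(x)=\sum_{i=1}^da_i\Big(\int_0^{x_i}\omega_i(z)\,(c_if)(x-ze_i)\,dz-c_i(x)f(x)\Big).
$$

Here $a_i>0$, the $\omega_i$ are exponential densities, and the $c_i:\Omega\to(0,1]$ are measurable. To define mild solutions, we assume that $\dot x_i=-\gamma_i(x)x_i$ generates a complete $C^1$ flow on $\Omega$. This holds, for example, if the $\gamma_i$ are bounded and $C^1$. In (1), $T_t$ now denotes transport of densities by this flow.

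**Proposition.** *If $P$ is a stationary mild solution with $P>0$ almost everywhere and $\int_\Omega P=1$, then $\|p(t)-P\|_{L^1}\to0$ for every probability density $p_0$. In particular, $P$ is the only stationary probability density.*

*Proof.* The construction of solutions and the proof of Lemma 2 apply unchanged, with $a=\sum_i a_i$ and

$$
D(u)=\sum_ia_i\int_\Omega\int_0^\infty\big(u(y+ze_i)-u(y)\big)^2\omega_i(z)\,c_i(y)P(y)\,dz\,dy.
$$

Fix $n$, define $p_n$ and $m_n$ as before, and let $u=p_n/P$. By Lemma 2, $\int_0^\infty D(u(t))\,dt<\infty$. Choose $t_k\to\infty$ with $\sum_kD(u(t_k))<\infty$.

The weights in $D$ are positive almost everywhere. So for each $i$, we have $u(t_k,x)-u(t_k,y)\to0$ for almost every pair $x,y$ differing only in coordinate $i$. Changing the coordinates one at a time and using Fubini's theorem, the same holds for almost every $(x,y)\in\Omega^2$. By dominated convergence,

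$$
\operatorname{Var}(u(t_k))=\tfrac12\iint_{\Omega^2}\big(u(t_k,x)-u(t_k,y)\big)^2P(x)P(y)\,dx\,dy\to0.
$$

The variance is nonincreasing in $t$ by Lemma 2, and it dominates $\|p_n(t)-m_nP\|_{L^1}^2$ by the Cauchy–Schwarz inequality. Therefore

$$
\limsup_{t\to\infty}\|p(t)-P\|_{L^1}\le2(1-m_n).
$$

Letting $n\to\infty$ completes the proof. ∎

This argument does not need the boundary hypothesis [3, Assumption 4.1].
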